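\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}\newcommand{\bH}{\mathbb H}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}\newcommand{\db}{\bar\partial_b}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}

\title[Embedding theorems for CR quaternionic manifolds]
{The embedding theorems of Kuranishi and Boutet de Monvel in quaternionic CR geometry}
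\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the first essential curvature of a smooth strictly pseudoconvex almost CR quaternionic manifold of dimension $4n-1\geq7$ vanishes if and only if its canonical bundle of $2n$-forms is locally spanned by closed forms. In this case the manifold embeds locally in some $\HP^N$ by a solution of the tangential Cauchy--Fueter equations, and the embedding determines the structure. If the manifold is compact and its Marchiafava--Romani class vanishes, the embedding is global. No analyticity and no flatness are assumed. As an application, strictly pseudoconvex domains in arbitrary quaternionic manifolds have connected boundary.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to prove an embedding theorem for smooth, curved CR quaternionic manifolds. We begin with the complex model. An almost CR manifold of hypersurface type with enough solutions of the tangential Cauchy--Riemann equations is integrable. For smooth strictly pseudoconvex structures the converse holds: locally in dimension at least $7$, by the work of Kuranishi and Akahori \cite{Ku,Ak}, and globally on compact manifolds of dimension at least $5$, by a theorem of Boutet de Monvel \cite{BdM}. Much of the function theory of abstract CR manifolds rests on these two results.

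Following \cite{MOP,Sa}, an \emph{almost CR quaternionic manifold} is a manifold $M$ of dimension $4n-1$ whose tangent bundle is a hyperplane subbundle of a bundle $E$ with a linear quaternionic structure $Q\subset\operatorname{End}E$. Real hypersurfaces of quaternionic manifolds are the basic examples. Santi \cite{Sa} attached to $M$ two essential curvatures. The first, $\cR^1$, is an intrinsic torsion and is zero on every such hypersurface. The second, $\cR^2$, corresponds to the ambient Weyl curvature. Both vanish precisely when $M$ is locally a hypersurface of $\HP^n$. The meaning of the single condition $\cR^1=0$, which is the integrability condition of the theory, was left open there.

In the real-analytic category, integrable structures are induced by curved quaternionic manifolds \cite{MOP}. To embed them in a standard space one must enlarge the class of maps, since quaternionic submanifolds of $\HP^N$ are linear. The classical substitute for holomorphy is Fueter's equation, and the classical substitute for holomorphic volume forms is provided by Salamon's bundles of forms \cite{Sal}. We use their tangential versions. Let $\cD\subset TM$ be the maximal $Q$-invariant subbundle, which has rank $4n-4$, and let $\pi:Z\to M$ be the sphere bundle of complex structures in $Q$.

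\begin{definition}\label{def}
(1) $M$ is \emph{strictly pseudoconvex} if there is a section $\rho$ of $E^*$ with kernel $TM$ such that, for every local section $I$ of $Z$, the form $\theta_I=-\rho\circ I|_{TM}$ satisfies $d\theta_I(X,IX)>0$ for all nonzero $X\in\cD$.

(2) The \emph{canonical bundle} $\cA\subset\Lambda^{2n}T^*M$ is the real bundle whose complexification is spanned by the restrictions to $TM$ of the forms of type $(2n,0)$ on $(E,I)$, for all $I\in Z$. Its rank is $2n+1$.

(3) A \emph{Fueter map} is a smooth map $\Phi:M\to\HP^N$, together with an identification of $Q$ with the pull-back of the quaternionic structure of $\HP^N$, such that for any admissible basis $(I_1,I_2,I_3)$
\begin{equation}\label{fueter}
d\Phi(X)=\sum_{\alpha=1}^3I_\alpha\,d\Phi(I_\alpha X)\qquad\text{for all }X\in\cD .
\end{equation}
It is \emph{nondegenerate} if the quaternionic span of $d\Phi(T_xM)$ has everywhere the largest possible quaternionic dimension, which is $3n$.
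\end{definition}

Equation \eqref{fueter} is the tangential form of the equation for the $q$-holomorphic functions of Joyce \cite{Jo} and the quaternionic maps of Chen and Li \cite{CL}. Strictly convex hypersurfaces of quaternionic K\"ahler manifolds are strictly pseudoconvex with $\cR^1=0$. So are all smooth quaternionic contact manifolds of dimension at least $11$, and the integrable ones of dimension $7$ (see \S\ref{twistor}).

Our main results are the following. All data are of class $C^\infty$.

\begin{theorem}\label{local}
Let $M$ be a strictly pseudoconvex almost CR quaternionic manifold of dimension $4n-1\geq7$.
\begin{itemize}
\item[(i)] $\cR^1=0$ if and only if $\cA$ is spanned by closed sections around every point.
\item[(ii)] If $\cR^1=0$, every point has a neighbourhood with a nondegenerate Fueter embedding in some $\HP^N$.
\item[(iii)] Such an embedding determines the structure: it is a nondegenerate Fueter map for no other almost CR quaternionic structure with $\cR^1=0$.
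\end{itemize}
\end{theorem}

\begin{theorem}\label{global}
Assume in addition that $M$ is compact and $\cR^1=0$. Then $\cA$ is spanned by global closed sections, and finitely many of them embed $M$ in a Grassmannian. If the Marchiafava--Romani class $w_2(Q)$ vanishes, then $M$ has a nondegenerate Fueter embedding in some $\HP^N$.
\end{theorem}

The condition $w_2(Q)=0$ is clearly necessary. We do not claim that $M$ is a hypersurface of a quaternionic manifold, which is the literal question raised in \cite{Sa}. The theorems say that $M$ has a full supply of solutions of the tangential equations, and is recovered from them, whether or not an ambient manifold exists. Tangential Cauchy--Fueter equations have been studied on hypersurfaces of $\bH^n$ \cite{Pe,Wa} and on quaternionic contact manifolds \cite{IMV}. As far as we know, the existence of nonconstant local solutions on a general smooth quaternionic contact manifold is new. As an application we obtain a quaternionic version of a theorem of Kohn and Rossi \cite{KR}.

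\begin{theorem}\label{conn}
A compact connected domain with smooth boundary in a quaternionic manifold of dimension at least $8$, strictly pseudoconvex for the outward co-orientation, has connected boundary.
\end{theorem}

The proofs use the CR structure of the twistor space $Z$ \cite{Le,Bi,MOP}. The complex embedding theorems do not apply to it, because its Levi form has signature $(2n-1,1)$, in which local embeddability fails \cite{JT}. We exploit exactly this signature. It produces many classes in the \emph{first} cohomology of $Z$, and these give solutions on $M$ by a Penrose transform (cf.\ \cite{EPW,Ba}). The classes are built from Boutet de Monvel's peak functions, multiplied by a simple pole in the negative direction of the Levi form; compare the description of the Szeg\H o projector on forms in \cite{Hs}. The local theorem is reduced to analysis on a compact manifold by means of an extension theorem of Catlin \cite{Ca}.

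Here is the plan of the paper. In \S\ref{prel} we express $\cR^1$ and pseudoconvexity on $Z$ and show that the structure is determined by $(\cD,Q|_\cD)$. In \S\ref{closed} we prove that closed forms force $\cR^1=0$. The analytic part is \S\ref{peak}. Theorems \ref{local} and \ref{global} are proved in \S\ref{emb}, and Theorem \ref{conn} in \S\ref{appl}, which closes with some comments.

\medskip\noindent
{\bf Conventions.} Throughout $n\geq2$, $V=\bH^n$, $W=\bH^{n-1}\oplus\Im\bH$ and $\wt{\mathfrak g}=\mathfrak{gl}_n(\bH)\oplus\mathfrak{sp}_1$. Connections on $E$ preserve $Q$. A CR structure is given by its bundle of $(0,1)$-vectors. A function is \emph{flat} at a point if it vanishes there to infinite order.

\section{Preliminaries on twistor algebra and geometry}\label{prel}
\subsection{Twistor linear algebra}
In this subsection all vector spaces are complexified. Over the sphere $\bC\mathrm P^1$ of admissible complex structures of $V$, the spaces $V^{0,1}_I$ form a holomorphic bundle $\cO(-1)^{2n}$. Set
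\[
\cN=V/V^{0,1}\simeq\cO(1)^{2n},\qquad \cT=W\cap V^{0,1}.
\]
The map $W\to\cN$ is onto with kernel $\cT$, so $\cT$ has rank $2n-1$ and degree $-2n$. It contains the bundle $\cD^{0,1}\simeq\cO(-1)^{2n-2}$ of $(0,1)$-vectors of $\bH^{n-1}$. Hence
\begin{equation}\label{split}
\cT\simeq\cO(-1)^{2n-2}\oplus\cO(-2),\qquad H^0(\cN)=V,\qquad H^0(\cT^*)=W^* .
\end{equation}
A nonzero holomorphic tangent vector $v$ at $I$ acts by differentiation as an isomorphism $V^{0,1}_I\to\cN_I$, written $X\mapsto v\cdot X$. It is a multiple of any admissible $J$ anticommuting with $I$. We get an injective bundle map
\[
\kappa:\cT^*\otimes\cO(2)\to\Lambda^2\cT^*\otimes\cN,\qquad\kappa(a)(X,Y)=a(X)\cdot Y-a(Y)\cdot X .
\]
Restriction and projection define $\nu:\Lambda^2W^*\otimes V\to H^0(\Lambda^2\cT^*\otimes\cN)$.

The curvature $\cR^1$ is the class of the torsion $T$ of any connection on $E$ in the generalized Spencer group
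\[
H^{0,2}(\wt{\mathfrak g},W)=(\Lambda^2W^*\otimes V)/\partial(W^*\otimes\wt{\mathfrak g}).
\]

\begin{lemma}\label{crit}
The class of $T$ is zero if and only if $\nu(T)$ lies in the image of $\kappa$ at every point of $\bC\mathrm P^1$.
\end{lemma}
\begin{proof}
The algebra $\mathfrak{gl}_n(\bH)$ preserves $V^{0,1}$, while $\mathfrak{sp}_1$ maps it to $\cN$ through its action by vector fields on $\bC\mathrm P^1$. So $\nu$ induces a map
\[
H^{0,2}(\wt{\mathfrak g},W)\longrightarrow H^0(\Lambda^2\cT^*\otimes\cN)/\kappa H^0(\cT^*\otimes\cO(2)).
\]
It is onto by \eqref{split}, since $H^0(\cO(a))\otimes H^0(\cO(b))\to H^0(\cO(a+b))$ is onto for $a,b\geq0$. With $m=2n-2$ and $c=\binom m2$, the target has dimension $(m+2)(4c+5m)-(4m+5)$. By the decomposition in \cite[Theorem 1.2]{Sa}, the source has dimension $3c+4mc+5(m^2-1+c)+6m$. These numbers agree, so the map is an isomorphism.
\end{proof}

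\subsection{The twistor space}\label{twistor}
Fix a connection on $E$. Let $\cC\subset TZ\otimes\bC$ be spanned by the vertical $(0,1)$-vectors and the horizontal lift of $\cT$. This is an almost CR structure of rank $2n$ on a manifold of dimension $4n+1$, and the antipodal map $\sigma$ exchanges $\cC$ and $\bar\cC$.

If $\cR^1=0$ we always take the connection torsion-free. Then $\cC$ is integrable \cite{MOP}, for the following reason. On the frame bundle of $E$, the annihilator of $\cC$ is spanned by the $(1,0)$-components $e^a$ of the soldering form and one component $\eta$ of the $\mathfrak{sp}_1$-connection. The structure equation reads $de^a\equiv-\eta\wedge f^a$ modulo the $e^b$, where the $f^a$ are the $(0,1)$-components. Differentiating gives $d\eta\wedge f^a\equiv0$ modulo $\eta$ and the $e^b$. The $f^a$ span a space of dimension $2n-1\geq3$ modulo these forms, so $d\eta\equiv0$.

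Conversely, if $\cC$ is integrable then $\nu(T)=0$, and $\cR^1=0$ by Lemma \ref{crit}. This applies to a quaternionic contact manifold (integrable if $n=2$), with $E$ obtained by completing the span of the Reeb fields to a quaternionic line and with the Biquard connection \cite{Bi,Du}. Strict pseudoconvexity is then part of the definition of a quaternionic contact structure.

The real form $\theta$ on $Z$ given at $I$ by $\theta_I\circ\pi_*$ annihilates $\cC$. For a vertical vector $\dot I$ we have $d\theta(\dot I,Y)=-\rho(\dot I\pi_*Y)$. In particular
\begin{equation}\label{pull}
d\theta=\pi^*(d\theta_I|_{\cD})\quad\text{on }\pi_*^{-1}\cD .
\end{equation}

\begin{lemma}\label{levi}
If $M$ is strictly pseudoconvex and $\cR^1=0$, the Levi form of $Z$ has signature $(2n-1,1)$, and the fibres of $\pi$ are null.
\end{lemma}
\begin{proof}
By \eqref{pull}, the Levi form is positive on the horizontal lift of $\cD^{0,1}$, and the vertical line is null and orthogonal to this lift. The vertical line is not in the kernel, because $\rho\circ J$ is nonzero on $TM\cap I(TM)$. So the orthogonal complement of the lift of $\cD^{0,1}$ is a hyperbolic plane.
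\end{proof}

\begin{proposition}\label{rigid}
Suppose that two almost CR quaternionic structures on $M$ satisfy $\cR^1=0$ and have the same $\cD$ and $Q|_\cD$. If one of them is strictly pseudoconvex, they coincide.
\end{proposition}
\begin{proof}
The two twistor spaces are the same manifold, with CR structures $\cC$ and $\cC'$; say $\cC$ comes from the strictly pseudoconvex structure. It suffices to show $\cC=\cC'$. Indeed $\cC$ determines $\cT$, and $E_x\otimes\bC=H^0(Z_x,(T_xM\otimes\bC)/\cT)$, where the real structure is induced by $\sigma$ and $E_I^{0,1}$ consists of the sections vanishing at $I$.

Fix $I\in Z$, a nonzero $U\in\cD^{0,1}_I$ and an admissible $J$ anticommuting with $I$. Let $X_1,X_2$ be local sections of $\cC$ that project into $\cD^{0,1}$, with projections $U$ and $J\bar U$ at $I$. Let $v$ be a nonvanishing vertical $(1,0)$-field. There are functions $a_i$ such that $X_i'=X_i+a_iv$ is a section of $\cC'$. Put
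\[
Y_i=[v,X_i],\qquad\xi=[X_1,X_2],\qquad\ell_{ij}=d\theta(X_i,\bar X_j).
\]
The matrix $\ell$ is a nonzero multiple of a positive definite Hermitian matrix. The fields $Y_i$ lie in $\pi_*^{-1}\cD$. At $I$ they project, modulo $\cD^{0,1}$, to $c\,\pi_*\bar X_2$ and $-c\,\pi_*\bar X_1$ for some $c\neq0$. The Jacobi identity and \eqref{pull} give, at $I$,
\[
d\theta(v,\xi)=d\theta(Y_1,X_2)+d\theta(X_1,Y_2)=-c\operatorname{tr}\ell\neq0 .
\]
Thus $\xi$ is a section of $\cC$ outside $\pi_*^{-1}\cD$. Modulo $v$ we have
\[
\xi':=[X_1',X_2']\equiv\xi+a_1Y_2-a_2Y_1 .
\]
Hence both $\cC+\bar\cC$ and $\cC'+\bar\cC'$ are spanned by $\pi_*^{-1}\cD$, $\xi$ and $\bar\xi$. So $\theta$ annihilates $\cC'$, and by integrability
\[
0=d\theta(X_i',\xi')=-c\,(\ell_{i1}a_1+\ell_{i2}a_2+a_i\operatorname{tr}\ell),\qquad i=1,2 .
\]
The matrix $\ell+\operatorname{tr}\ell$ is invertible, so $a_1=a_2=0$ at $I$. As $I$ and $U$ are arbitrary, $\cC$ and $\cC'$ have the same intersection with $\pi_*^{-1}\cD$. Each of them is spanned by this intersection and $\xi$.
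\end{proof}

\section{Closed forms and the essential curvature $\cR^1$}\label{closed}
This section proves one implication of Theorem \ref{local}(i). It needs no pseudoconvexity.

\begin{theorem}\label{conv}
If $\cA$ is locally spanned by closed sections, then $\cR^1=0$.
\end{theorem}

Fix $I$. Write $V^*\otimes\bC=\bC^{2n}\otimes\bC^2$. The real form $\rho$ is a tensor of rank two, so there is a basis $e^a,f^a$, $1\leq a\leq2n$, with these properties: $\rho=e^1-f^2$, and the forms $e^a+\zeta f^a$ span the $(1,0)$-forms of the complex structure with affine coordinate $\zeta$, where $\zeta=0$ at $I$. On $W$ we have $f^2=e^1$, and we use the remaining forms as a basis. The \emph{$f$-degree} of a monomial is its number of factors $f^a$. The fibre of $\cA\otimes\bC$ is spanned by the coefficients $\varphi_0,\dots,\varphi_{2n}$ of
\begin{equation}\label{phi}
\sum_j\zeta^j\varphi_j=(e^1e^2+\zeta f^1e^2+\zeta^2f^1e^1)\sum_j\zeta^j\chi_j,\qquad
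\sum_j\zeta^j\chi_j=\prod_{a\geq3}(e^a+\zeta f^a),
\end{equation}
where the products are exterior. These coefficients are linearly independent.

\begin{lemma}\label{alg}
If $\psi\in W^*\wedge\cA$ has no terms of $f$-degree greater than $2$, then $\psi=\alpha\wedge\varphi_0+\alpha'\wedge\varphi_1$ with $\alpha,\alpha'$ in the span of the $f^a$, $a\neq2$.
\end{lemma}
\begin{proof}
For every $\zeta\in\bC$, the forms $e^a+\zeta f^a$ and the $f^a$, $a\neq2$, are a basis of $W^*\otimes\bC$. Hence $W^*\wedge\cA$ is spanned by the $f^a\varphi_j$ with $a\neq2$. Omitting the products that vanish, we write
\[
\psi=\sum_{j=0}^{2n-2}c_jf^1\varphi_j+\sum_{j=0}^{2n-1}\alpha_j\varphi_j,\qquad\alpha_j\in\langle f^3,\dots,f^{2n}\rangle .
\]
For $\alpha$ in this span and $0\leq j\leq2n-3$, the equation $\alpha\chi_j=0$ implies $\alpha=0$. We now sort the terms of $\psi$ that contain $f^1$.
\begin{itemize}
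\item[--] Those with $e^2$ but not $e^1$ are $f^1e^2\alpha_j\chi_{j-1}$, of $f$-degree $j+1$. So $\alpha_j=0$ for $2\leq j\leq2n-2$.
\item[--] Those with $e^1$ but not $e^2$ are $f^1e^1\alpha_j\chi_{j-2}$, of $f$-degree $j$. So $\alpha_{2n-1}=0$.
\item[--] Those with both are $c_jf^1e^1e^2\chi_j$, of $f$-degree $j+1$. So $c_j=0$ for $j\geq2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $\nabla$ be a connection with torsion $T$, and let $\varphi$ be a closed section of $\cA\otimes\bC$ with $\varphi(x)=\varphi_0$. It is the restriction of a unique section of the $\nabla$-parallel subbundle of $\Lambda^{2n}E^*\otimes\bC$ spanned by the forms of type $(2n,0)$. Expressing $d\varphi=0$ through $\nabla$ gives
\[
\sum_a(e^a\circ T)\wedge\iota_a\varphi_0\in W^*\wedge\cA ,
\]
where $\iota_a$ is contraction with the basis vector dual to $e^a$. This form has $f$-degree at most $2$. Since $\varphi_1=\sum_{a\neq2}f^a\wedge\iota_a\varphi_0$, Lemma \ref{alg} shows that $e^a\circ T=\alpha'\wedge f^a$ on $\cT_I$ for all $a$. As $e^a(\partial_\zeta\cdot X)=-f^a(X)$, this says that $\nu(T)$ is in the image of $\kappa$ at $I$. Now apply Lemma \ref{crit}.
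\end{proof}

\section{Peak classes on the twistor space}\label{peak}
From now on $M$ is strictly pseudoconvex and $\cR^1=0$. The goal of this section is Theorem \ref{jets}, which produces solutions of the tangential equations with prescribed $1$-jets.

\subsection{The Penrose transform}
Let $U\subset M$ be open and let $L$ be a CR line bundle on $Z|_U$ of degree $-k\leq-3$ on the fibres. The spaces
\[
\cH_x=H^0(Z_x,K_{Z_x}\otimes L^{-1})
\]
form a bundle of rank $k-1$. An $L$-valued $(0,1)$-form $u$ defines a section $\hat u$ of $\cH^*$ by
\[
\hat u(x)(P)=\int_{Z_x}u\wedge P .
\]
Let $\cS(U)$ be the space of all $\hat u$ with $u$ smooth and $\db u=0$. Finally set
\[
\cK_x=H^0(Z_x,\cT\otimes K_{Z_x}\otimes L^{-1})\subset T_xM\otimes\cH_x .
\]
By \eqref{split} these spaces form a subbundle.

\begin{lemma}\label{symbol}
If $s\in\cS(U)$ and $s(x)=0$, then $ds_x\in T_x^*M\otimes\cH_x^*$ annihilates $\cK_x$.
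\end{lemma}
\begin{proof}
Let $s=\hat u$. By Serre duality $u|_{Z_x}$ is exact. Subtracting an exact form does not change $s$, so we may assume that the vertical part $u^{\mathrm v}$ of $u$ vanishes along $Z_x$. Then for $X=\sum X_i\otimes P_i\in\cK_x$ we have
\[
\langle ds_x,X\rangle=\int_{Z_x}\sum_i(X_iu^{\mathrm v})\wedge P_i .
\]
Let $\bar v$ be a vertical section of $\cC$, and let $Y$ be a local section of $\cC$ whose projection to $\cT$ is holomorphic along $Z_x$. Then $[\bar v,Y]$ is vertical along $Z_x$, so $\db u=0$ gives $Y(u(\bar v))=\bar v(u(Y))$ there. Therefore the integrand is $\bar\partial(u(\wt X))$, where $\wt X$ is the horizontal lift of $X$ and $u(\wt X)$ is a $(1,0)$-form on $Z_x$. Its integral is zero.
\end{proof}

\subsection{The existence theorem}
We call $(U,L)$ \emph{compactifiable} if $Z|_U$ is an open subset of a compact CR manifold $Z'$ whose Levi form has everywhere at least $2n-1$ positive eigenvalues, and $L$ extends to a CR line bundle on $Z'$.

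\begin{theorem}\label{jets}
Let $(U,L)$ be compactifiable.
\begin{itemize}
\item[(a)] Sections in $\cS(U)$ take arbitrary values on any finite subset of $U$.
\item[(b)] The differentials at $x$ of the sections in $\cS(U)$ that vanish at $x$ fill the annihilator of $\cK_x$.
\end{itemize}
\end{theorem}
\begin{proof}
We proceed in four steps. A family depending on $\lambda\to+\infty$ is called \emph{negligible} if each of its $C^m$ norms is $O(\lambda^{-r})$ for every $r$.

(i) \emph{Correction.} The manifold $Z'$ has CR dimension $2n$ and at least $2n-1\geq3$ Levi eigenvalues of the same sign. So it satisfies condition $Y(2)$. By Kohn's theorem \cite[\S5.4]{FK}, the Kohn Laplacian on $L$-valued $(0,2)$-forms is subelliptic. It therefore has a Hodge decomposition, with a Green operator $G$ that is continuous on $C^\infty$. For every smooth $(0,1)$-form $u$, the form
\[
u-\db^{\,*}G\db u
\]
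is smooth and closed. Thus, if $\db u_\lambda$ is negligible, $u_\lambda$ differs from a family of closed forms by a negligible family.

(ii) \emph{Almost closed forms.} Fix $z\in Z_x$. Formal integrability and Borel's lemma give smooth functions $w_0,\dots,w_{2n}$ vanishing at $z$, with independent differentials, such that each $\db w_j$ is flat at $z$. They also give a local frame $\epsilon$ of $L$ with $\db\epsilon$ flat at $z$. By Lemma \ref{levi}, after a holomorphic quadratic change of the $w_j$, the functions $p=(w_0,\dots,w_{2n-1},\Re w_{2n})$ are local coordinates and
\[
\Im w_{2n}=|w_1|^2+\dots+|w_{2n-1}|^2-|w_0|^2+O(|p|^3).
\]
Put $h=iw_{2n}-w_{2n}^2$. Near $z$ we have
\begin{equation}\label{gauss}
\Re h\leq2|w_0|^2-\tfrac12|p|^2 .
\end{equation}
The fibre $Z_x$ is null, while the Levi form is positive on $\ker dw_0$. So $dw_0$ is nonzero on $T_zZ_x$, and $(\pi,w_0)$ is another coordinate system near $z$.

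Let $\beta$ be a cut-off function with small support, equal to $1$ near $z$. Let $\chi\in C_c^\infty(\bC)$ equal $1$ near $0$, and put $\chi_\lambda=\chi(\lambda^{1/2}w_0)$. For $g\in\{1,w_1,\dots,w_{2n}\}$ define the smooth form
\[
u_\lambda=\beta\,g\,e^{\lambda h}\,\frac{\db\chi_\lambda}{w_0}\otimes\epsilon .
\]
By \eqref{gauss}, $|e^{\lambda h}|\leq Ce^{-\lambda|p|^2/2}$ on the support of $\beta\chi_\lambda$. On the support of $d\chi_\lambda$ we have $|w_0|^{-1}\leq C\lambda^{1/2}$. Each term of $\db u_\lambda$ contains one of the factors $\db\beta$, $\db w_j$, $\db\epsilon$, which are flat at $z$. Each derivative of $\db u_\lambda$ is therefore bounded by $C_r\lambda^m|p|^re^{-\lambda|p|^2/2}$, for some fixed $m$ and every $r$. Hence $\db u_\lambda$ is negligible. By step (i) there are $s_\lambda\in\cS(U)$ such that $s_\lambda-\hat u_\lambda$ is negligible on compact sets.

(iii) \emph{The transform.} Let $P$ be a smooth local section of $\cH$. Along the fibres write
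\[
\epsilon P=a_P\,dw_0+b_P\,d\bar w_0 .
\]
The functions $b_P$, $\partial a_P/\partial\bar w_0$ and $\partial w_j/\partial\bar w_0$ are flat at $z$. Moreover $\operatorname{ev}_z(P):=a_P(z)$ is the evaluation of $P$ at $z$ in a trivialization. The contribution of $b_P$ to $\hat u_\lambda(P)$ is negligible. For $F=\beta ge^{\lambda h}a_P$, the Cauchy--Pompeiu formula on the fibre over $x'$ gives
\[
\int\frac F{w_0}\,d\chi_\lambda\wedge dw_0=-2\pi i\,F(y(x'))-\int\frac{\chi_\lambda}{w_0}\,\frac{\partial F}{\partial\bar w_0}\,d\bar w_0\wedge dw_0 ,
\]
where $y$ is the local section of $Z$ defined by $w_0=0$. The last integral is a negligible function of $x'$, by the estimate of step (ii) and the integrability of $1/w_0$. So, near $x$ and up to negligible terms,
\begin{equation}\label{res}
s_\lambda(P)=-2\pi i\,(g\,e^{\lambda h}a_P)\circ y .
\end{equation}
For fixed $x'\neq x$, \eqref{gauss} gives $s_\lambda(x')\to0$.

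(iv) \emph{Conclusion.} The image of $\cS(U)$ under a linear map to a finite-dimensional space is closed. Take $g=1$. By \eqref{res}, some section equals $\operatorname{ev}_z$ at $x$ and vanishes on a given finite set not containing $x$. The functionals $\operatorname{ev}_z$, $z\in Z_x$, span $\cH_x^*$. This proves (a).

Take $g=w_j$ with $j\geq1$. As $w_j(z)=h(z)=0$, the $1$-jet of $s_\lambda$ at $x$ converges. So some section vanishes at $x$ and has differential $d(w_j\circ y)\otimes\operatorname{ev}_z$ there. The covectors $dw_0,\dots,dw_{2n}$ span the annihilator of $\cC_z$. For suitable constants $c_j$, the $2n$ covectors $dw_j-c_jdw_0$ vanish on the fibre, so they are the pull-backs of a basis of the annihilator of $\cT_z$. Applying $y^*$ shows that this basis is $d(w_j\circ y)$, $1\leq j\leq2n$.

Consequently, if $X\in T_xM\otimes\cH_x$ is annihilated by the differentials of all sections vanishing at $x$, then $X(z)\in\cT_z$ for every $z$, that is, $X\in\cK_x$. Together with Lemma \ref{symbol} this proves (b).
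\end{proof}

\section{The embedding theorems}\label{emb}
\subsection{Compactification near a twistor line}
Let $K$ be the canonical bundle of the CR manifold $Z$, the top exterior power of the annihilator of $\cC$. On a fibre it is $K_{Z_x}\otimes\Lambda^{2n}\cN^*$, of degree $-2n-2$. A smooth root of a CR line bundle carries a unique compatible CR structure.

We use the following theorem of Catlin \cite{Ca}. \emph{If the Levi form of a smooth CR manifold of hypersurface type has everywhere at least three positive eigenvalues, then every relatively compact smoothly bounded domain in it lies, with its CR structure, in the boundary of a manifold $B$ with an integrable almost complex structure smooth up to the boundary.} The side is the one for which these eigenvalues are positive for a defining function that is negative in $B$.

\begin{lemma}\label{lens}
Every $x\in M$ has a contractible neighbourhood $U$ such that $(U,L)$ is compactifiable for every power $L$ of the $(2n+2)$-th root of $K$.
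\end{lemma}
\begin{proof}
Since $2n-1\geq3$, Catlin's theorem applies to a neighbourhood of $C=Z_x$. Let $r$ be a defining function of $B$. Put $r_1=r+\tau r^2$ with $\tau$ large, and let $r_2$ be the squared distance from $C$ in a smooth metric on a slightly larger manifold.

For $z\in C$ choose a $(2n-1)$-dimensional positive subspace for the Levi form of the boundary. Add to it a complex line transverse to the complex tangent space, and call the resulting complex hyperplane $\Pi_z\subset T_zB$. For large $\tau$ the complex Hessian of $r_1$ is positive on $\Pi_z$. Since $T_zC$ is null, it is not contained in $\Pi_z$, so the complex Hessian of $r_2$ is positive on $\Pi_z$ too. By compactness, one value of $\tau$ works for all $z$, and at each point near $C$ the two Hessians are positive on a common complex hyperplane.

Let $\mu$ be a regularized maximum of $r_1$ and $r_2-\varepsilon$, with $\varepsilon$ small and the regularization confined to a much smaller neighbourhood of the set where they agree. Near the corner $\{r_1=0,\ r_2=\varepsilon\}$ the forms $dr_1$ and $dr_2$ are independent. Hence $Z'=\{\mu=0\}$ is a smooth compact hypersurface in $B$, and it contains a neighbourhood of $C$ in $Z$. As $\mu$ is a convex function of $(r_1,r_2)$ whose partial derivatives are nonnegative with sum $1$, its complex Hessian is positive on the common hyperplane. So the Levi form of $Z'$ has at least $2n-1$ positive eigenvalues.

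Finally, $Z'$ lies in a neighbourhood of $C$ in $B$ that retracts onto $C$. There $K_B$ has degree $-2n-2$, so it has a $(2n+2)$-th root, and this root extends that of $K$.
\end{proof}

\subsection{Maps to Grassmannians}
\begin{proposition}\label{grass}
Let $(U,L)$ be compactifiable and $U_0\subset U$ compact. There is a finite-dimensional $S\subset\cS(U)$ with the following properties on a neighbourhood of $U_0$. Evaluation embeds $\cH_x$ in $S^*$, the map
\[
\Phi:x\mapsto\cH_x\in\operatorname{Gr}_{k-1}(S^*)
\]
is an embedding, and the kernel of $d\Phi_x:T_xM\otimes\cH_x\to S^*/\cH_x$ is $\cK_x$. Any larger finite-dimensional subspace has the same properties.
\end{proposition}
\begin{proof}
Fix $x$. By Theorem \ref{jets}, finitely many sections span $\cH_x^*$ and realize all the differentials in (b). If $s\in S$ vanishes at $x$, then
\[
\langle d\Phi_x(X\otimes P),s\rangle=ds_x(X)(P).
\]
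So the kernel of $d\Phi_x$ is $\cK_x$. The same holds at nearby points, because the kernel always contains the subbundle $\cK$, by Lemma \ref{symbol}. Since $\cT$ contains no nonzero real vectors, $\Phi$ is an immersion near $x$.

By compactness, one $S$ has these properties near all of $U_0$, and it separates the pairs of distinct points in a neighbourhood of the diagonal. The remaining pairs form a compact set, and by Theorem \ref{jets}(a) finitely many further sections separate them.
\end{proof}

\subsection{Proof of Theorems \ref{local} and \ref{global}}
By Theorem \ref{conv} we may assume $\cR^1=0$. In the local case take $U$ from Lemma \ref{lens}. In the compact case take $U=M$ and $Z'=Z$, which is allowed by Lemma \ref{levi}.

\emph{Closed forms.} Let $L=K$. A $\db$-closed $K$-valued $(0,1)$-form $u$ is a closed $(2n+2)$-form on $Z$, so its integral along the fibres is a closed $2n$-form on $M$. At $I$ the integrand lies in $\Lambda^{2n}\cN_I^*$. Hence the fibre integral is a section of $\cA\otimes\bC$. It equals $\hat u$ under the isomorphism $\cH^*\simeq\cA\otimes\bC$ which sends evaluation at $I$ into the line $\Lambda^{2n}\cN_I^*$. By Theorem \ref{jets}(a), the real and imaginary parts of these closed forms span $\cA$. This completes Theorem \ref{local}(i). With Proposition \ref{grass}, it also gives the first assertion of Theorem \ref{global}.

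\emph{Fueter embeddings.} Suppose that $w_2(Q)=0$ on $U$, which is automatic in the local case. The structure group of $E$ lifts to $\mathrm{GL}_n(\bH)\times\mathrm{Sp}_1$. So $Z$ is the projectivization of a bundle with fibre $\bC^2$, and $\sigma$ lifts to an antilinear map $j$ of $\cO(-1)$ with $j^2=-1$. Since $\mathrm{GL}_n(\bH)$ has positive real determinant, $K\simeq\cO(-2n-2)$ as smooth bundles, compatibly with $\sigma$. Thus $\cO(-1)$ is a CR line bundle and $j$ preserves its CR structure.

Let $L=\cO(-3)$. Then $j$ induces quaternionic structures on $\cS(U)$ and on the rank two bundle $\cH$, and $Q\simeq\mathfrak{sp}(\cH)$. Choose $S$ in Proposition \ref{grass} invariant under $j$. Each $\cH_x$ is now a quaternionic line in $S^*\simeq\bH^{N+1}$. So $\Phi$ is an embedding in $\HP^N$, and the quaternionic structure of $\HP^N$ pulls back to $\mathfrak{sp}(\cH)\simeq Q$.

By \eqref{split}, $\cK_x=H^0(\cD^{0,1}\otimes\cO(1))$. This is the space of $\mathfrak{sp}_1$-invariants in $\cD_x\otimes\cH_x$, of dimension $2n-2$. Its vanishing under $d\Phi$ means that the part of $A=d\Phi|_\cD$ commuting with $Q$ is zero. That part is
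\[
\tfrac14\Big(A-\sum_\alpha I_\alpha AI_\alpha\Big),
\]
so we obtain \eqref{fueter}. The map $d\Phi_x:T_xM\otimes\cH_x\to S^*/\cH_x$ has complex rank $2(4n-1)-(2n-2)=6n$, so $\Phi$ is nondegenerate. This proves Theorem \ref{local}(ii) and completes Theorem \ref{global}.

\emph{Uniqueness.} By the last paragraph, a map $\Phi$ is a nondegenerate Fueter map for a given structure exactly when the kernel of $d\Phi_x$ on $T_xM\otimes\cH_x$ is $\cK_x$, where $\cH$ is the pull-back of the tautological bundle. Contracting this kernel with the nonzero elements of $\cH_x^*$ gives the spaces $\cD_I^{0,1}$, $I\in Z_x$. So $\Phi$ determines $\cD$ and $Q|_\cD$, and Proposition \ref{rigid} gives Theorem \ref{local}(iii).\qed

\section{Boundaries of quaternionic manifolds}\label{appl}
\begin{proof}[Proof of Theorem \ref{conn}]
Let $\Omega$ be the domain, and suppose that $\partial\Omega=M_1\sqcup M_2$ with both parts compact and nonempty. The twistor space $\wt Z$ of $\Omega$ is a compact domain in a complex manifold \cite{Sal}. Its boundary is the twistor space of $\partial\Omega$, so by Lemma \ref{levi} the Levi form has at least two positive eigenvalues. By the Kohn--Rossi extension theorem \cite{KR}, \cite[\S5.3]{FK}, every smooth $\db$-closed $(2n+1,1)$-form on the boundary that satisfies finitely many linear conditions extends to a smooth $\bar\partial$-closed form on $\wt Z$.

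For $L=K$, the space $\cS(M_1)$ is infinite-dimensional by Theorem \ref{jets}(a). Hence there is an extendable form that is zero over $M_2$ and has nonzero transform on $M_1$. Integrating its extension along the fibres gives a closed $2n$-form $\varphi\not\equiv0$ on $\Omega$. At each point $\varphi$ lies in the span of the forms of type $(2n,0)$, and its pull-back to $M_2$ is zero. By \eqref{phi}, restriction to a hyperplane is injective on this span, so $\varphi$ itself vanishes along $M_2$.

Choose a smooth quaternion-Hermitian metric. The forms of type $(2n,0)$, for all $I$, lie in one eigenspace of the Hodge star. So $\varphi$ is also co-closed. Its extension by zero across $M_2$ is weakly closed and co-closed, hence smooth, and it vanishes on an open set. Unique continuation \cite{AKS} gives $\varphi\equiv0$, a contradiction.
\end{proof}

We end with two comments. First, the analysis in \S\ref{peak} takes place in degree $2$ on a CR manifold with $2n-1\geq3$ positive Levi eigenvalues. This is why dimension $7$, usually exceptional in quaternionic contact geometry, needs no separate treatment here, even locally.

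Second, in the complex case the embedding theorem leads to a filling of any compact $M$ by an analytic space \cite{HL}. We do not know whether the image of a compact Fueter embedding bounds a possibly singular or noncompact solution of Fueter's equation of dimension $4n$. Such a solution would be the natural candidate for a quaternionic filling of $M$.

\begin{thebibliography}{MOP}
\bibitem[Ak]{Ak} T. Akahori, \emph{A new approach to the local embedding theorem of CR-structures for $n\geq4$}, Mem. Amer. Math. Soc. 67 (1987).
\bibitem[AKS]{AKS} N. Aronszajn, A. Krzywicki, J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962).
\bibitem[Ba]{Ba} R. J. Baston, \emph{Quaternionic complexes}, J. Geom. Phys. 8 (1992).
\bibitem[Bi]{Bi} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).
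\bibitem[BdM]{BdM} L. Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy--Riemann induites formelles}, S\'eminaire Goulaouic--Lions--Schwartz 1974--1975, Exp. 9.
\bibitem[Ca]{Ca} D. Catlin, \emph{Sufficient conditions for the extension of CR structures}, J. Geom. Anal. 4 (1994).
\bibitem[CL]{CL} J. Chen, J. Li, \emph{Quaternionic maps between hyperk\"ahler manifolds}, J. Differential Geom. 55 (2000).
\bibitem[Du]{Du} D. Duchemin, \emph{Quaternionic contact structures in dimension 7}, Ann. Inst. Fourier 56 (2006).
\bibitem[EPW]{EPW} M. Eastwood, R. Penrose, R. O. Wells, \emph{Cohomology and massless fields}, Comm. Math. Phys. 78 (1981).
\bibitem[FK]{FK} G. B. Folland, J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton, 1972.
\bibitem[HL]{HL} F. R. Harvey, H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. 102 (1975).
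\bibitem[Hs]{Hs} C.-Y. Hsiao, \emph{Projections in several complex variables}, M\'em. Soc. Math. Fr. 123 (2010).
\bibitem[IMV]{IMV} S. Ivanov, I. Minchev, D. Vassilev, \emph{Quaternionic contact Einstein structures and the quaternionic contact Yamabe problem}, Mem. Amer. Math. Soc. 231 (2014).
\bibitem[JT]{JT} H. Jacobowitz, F. Treves, \emph{Aberrant CR structures}, Hokkaido Math. J. 12 (1983).
\bibitem[Jo]{Jo} D. Joyce, \emph{Hypercomplex algebraic geometry}, Quart. J. Math. 49 (1998).
\bibitem[KR]{KR} J. J. Kohn, H. Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. 81 (1965).
\bibitem[Ku]{Ku} M. Kuranishi, \emph{Strongly pseudoconvex CR structures over small balls, I--III}, Ann. of Math. 115, 116 (1982).
\bibitem[Le]{Le} C. LeBrun, \emph{Twistor CR manifolds and three-dimensional conformal geometry}, Trans. Amer. Math. Soc. 284 (1984).
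\bibitem[MOP]{MOP} S. Marchiafava, L. Ornea, R. Pantilie, \emph{Twistor theory for CR quaternionic manifolds and related structures}, Monatsh. Math. 167 (2012).
\bibitem[Pe]{Pe} D. Pertici, \emph{Funzioni regolari di pi\`u variabili quaternioniche}, Ann. Mat. Pura Appl. 151 (1988).
\bibitem[Sal]{Sal} S. Salamon, \emph{Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem[Sa]{Sa} A. Santi, \emph{Almost CR quaternionic manifolds and their immersibility in $\HP^n$}, arXiv:1311.4072.
\bibitem[Wa]{Wa} W. Wang, \emph{The tangential Cauchy--Fueter complex on the quaternionic Heisenberg group}, J. Geom. Phys. 61 (2011).
\end{thebibliography}
\end{document}
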